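\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Zed}{\mathbb{Z}}

\begin{document}
\title{Obstructing finite surgery with M\"obius bands}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Doig showed that, once $p$ is fixed, $p/q$-surgeries on knots in $S^3$ yield only finitely many elliptic 3-manifolds. We give a short proof by counting M\"obius bands in a cyclic cover. It uses neither correction terms nor the Alexander polynomial, and it treats all knots and all slopes at once.
\end{abstract}

\section{Introduction}
Let $K$ be a knot in $S^3$ of Seifert genus $g(K)$, and let $S^3_{p/q}(K)$ be the result of Dehn surgery on $K$ with slope $p/q$. The first homology of this manifold has order $|p|$. How much more does $p$ determine when the surgery is \emph{finite}, that is, when the manifold is elliptic?

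We give a new proof of the following answer.
\begin{thm}[Doig \cite{doig}]\label{thmmain}
For each integer $p$, only finitely many elliptic manifolds have the form $S^3_{p/q}(K)$, as $K$ and $q$ vary.
\end{thm}
The difficulty lies with the dihedral (prism) manifolds, infinitely many of which can share the same first homology. For these we obtain an explicit bound.

\begin{thm}\label{thmbound}
Let $m>0$ and $n$ be coprime integers with $|n|\geq 2$, and let
\[Y_n=\left(-1;(2,1),(2,1),(n,m)\right).\]
If $Y_n$ is obtained by surgery on any knot $K$ in $S^3$, then
\[|n|\leq 2g(K)+1\leq 4m+1.\]
In particular, $-16m<n<16m$.
\end{thm}

As in \cite{doig}, $\left(b;(b_1,a_1),(b_2,a_2),(b_3,a_3)\right)$ is the Seifert fibered space obtained from the circle bundle over $S^2$ of Euler number $b$ by $(-b_i/a_i)$-surgery on three fibers. Orientations play no role below. A \emph{$d$-fold cyclic cover} of $Y$ is the connected cover given by a surjection $H_1(Y)\to\Zed_d$. Surfaces are smoothly embedded, and the \emph{genus} of a closed, connected, non-orientable surface $F$ is $\dim H_1(F;\Zed_2)$.

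\paragraph{Background.} Doig \cite{doig} proved Theorem~\ref{thmmain} by computing how the Heegaard Floer correction terms of $Y_n$ vary with $n$ and comparing them with those of an $L$-space surgery. She relied on the classification of finite surgeries on non-hyperbolic knots and on the integrality of dihedral slopes for hyperbolic ones. The bound $|n|<16m$ is stated, for hyperbolic knots, in her 2013 preprint.

The simplest earlier proof we know, and the one closest to ours, is due to Ni and Zhang, who obtain $|n|<4m$ \cite[Theorem~1.5]{nizhang}. They show that $|n|=|\Delta_K(-1)|$ \cite[Lemma~6.1]{nizhang}. Two theorems of Ozsv\'ath and Szab\'o turn this into finiteness. The structure theorem for the knot Floer homology of a knot with an $L$-space surgery \cite{ozszlens} forces the coefficients of $\Delta_K$ to be $0$ or $\pm1$, whence $|n|\leq 2g(K)+1$, and the genus bound $2g(K)-1\leq|p/q|$ \cite{ozszq} does the rest. The sharp inequality $|n|\leq 2m+1$ came later, with the solution of the prism manifold realization problem \cite{prism1,prism3}.

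Our aim is to simplify the proof, and we do not improve these constants. We show that $|n|\leq 2g(K)+1$ is a fact of elementary topology, valid for knots in every integer homology sphere. This removes the structure theorem and the Alexander polynomial from the argument. The genus bound for finite surgeries, which both proofs above also use, is the only Floer-theoretic input left.

The tools are classical. Proposition~\ref{propbw} is a special case of a theorem of Bredon and Wood \cite{bredonwood}; we include a proof by the standard method of following slopes on Heegaard tori (compare \cite{bredonwood,rubinstein}). Capping a Seifert surface with a M\"obius band is also a familiar construction (see, for example, \cite{bgl}). What appears to be new is the observation that the two can be played against each other in the $2m$-fold cyclic cover of $Y_n$.

\paragraph{Outline.} Section~\ref{sectsfs} recalls the list of elliptic manifolds. In Section~\ref{sectcover}, we find a cover of $Y_n$ with no small non-orientable surfaces:
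\begin{thm}\label{thmlower}
The manifold $Y_n$ has a $2m$-fold cyclic cover in which every closed, connected, non-orientable surface has genus at least $|n|$.
\end{thm}
In Section~\ref{sectsurgery}, we see that a surgery description supplies a surface in that cover:
\begin{thm}\label{thmupper}
Let $Y$ be $p/q$-surgery on a knot $K$ in an integer homology sphere, with $|p|=4m>0$. Every $2m$-fold cyclic cover of $Y$ contains a closed, connected, non-orientable surface of genus $2g(K)+1$.
\end{thm}
Section~\ref{sectproof} deduces Theorems~\ref{thmmain} and~\ref{thmbound}, and Section~\ref{sectques} poses two questions.

\section{Elliptic Seifert fibered spaces}\label{sectsfs}

We need only the coarse form of the classical list.

\begin{thm}[Seifert \cite{seifert}; see also \cite{scott}]\label{thmseifert}
An elliptic manifold is either a lens space (possibly $S^3$) or a Seifert fibered space $Y=\left(b;(b_1,a_1),(b_2,a_2),(b_3,a_3)\right)$ with $0<a_i<b_i$ whose multiplicities $(b_1,b_2,b_3)$ are
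\[(2,3,3),\quad (2,3,4),\quad (2,3,5),\quad\text{or}\quad (2,2,k)\ \text{with } k\geq 2.\]
In the second case,
\begin{equation}\label{eqnorder}
|H_1(Y)|=b_1b_2b_3\left|\,b+\frac{a_1}{b_1}+\frac{a_2}{b_2}+\frac{a_3}{b_3}\right|.
\end{equation}
\end{thm}

Moving integers between $b$ and the fractions $a_i/b_i$ does not change the manifold. So an elliptic manifold with multiplicities $(2,2,k)$ is $Y_n$ for some $m>0$ and $n=\pm k$, and \eqref{eqnorder} gives $|H_1(Y_n)|=4m$.

\section{The cyclic cover of $Y_n$}\label{sectcover}

Let $T$ be a torus with a chosen basis of $H_1(T)$. For $k>0$, let
\[L_k=V_0\cup \left(T\times[0,1]\right)\cup V_1,\]
where the solid torus $V_0$ is attached to $T\times\{0\}$ with meridian $(1,-k)$ and the solid torus $V_1$ is attached to $T\times\{1\}$ with meridian $(1,k)$. This is the lens space $L(2k,1)$.

\begin{proof}[Proof of Theorem~\ref{thmlower}]
Put $k=|n|$. By Proposition~\ref{propbw} below, it is enough to show that $L_k$ is a $2m$-fold cyclic cover of $Y_n$.

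Write $Y_n=N\cup V$, where $V$ is a fibered neighborhood of the third exceptional fiber. Then $N$ fibers over the disk with two exceptional fibers of multiplicity 2, so it is the orientable $I$-bundle over the Klein bottle. We have
\[\pi_1(N)=\langle x,y\mid xyx^{-1}=y^{-1}\rangle,\qquad \pi_1(\partial N)=\langle x^2,y\rangle,\]
where $x^2$ is the regular fiber. The meridian of $V$ meets this fiber $k$ times, so, suitably oriented, it is $x^{2j}y^k$ for some $j$. Abelianizing gives $4|j|=|H_1(Y_n)|=4m$. After inverting $x$ if necessary, the meridian is $x^{2m}y^k$.

Hence $x\mapsto 1$, $y\mapsto 0$ defines a surjection $H_1(Y_n)\to\Zed_{2m}$. In the associated cover, the preimage of $N$ is an orientable $I$-bundle with fundamental group $\langle x^{2m},y\rangle\cong\Zed^2$, so it is $T\times[0,1]$. The preimage of $V$ consists of two solid tori, which the deck transformation $x$ exchanges. Their meridians are therefore $x^{2m}y^k$ and
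\[x\,(x^{2m}y^k)\,x^{-1}=x^{2m}y^{-k}.\]
In the basis $x^{2m},y$ these are $(1,\pm k)$, and the cover is $L_k$.
\end{proof}

\begin{prop}[Bredon--Wood \cite{bredonwood}]\label{propbw}
A closed, connected, non-orientable surface $F\subset L_k$ has genus at least $k$.
\end{prop}

\begin{proof}
Isotope $F$ so that it meets $V_0$ and $V_1$ in meridian disks and so that, on the rest of $F$, the projection to $[0,1]$ is a Morse function with distinct critical values. Let $F_t\subset T$ be the level set at height $t$.

Since $L_k$ is orientable, an orientation-reversing loop in $F$ can be perturbed to cross $F$ exactly once. The core of $V_0$ generates $H_1(L_k)$, so it too crosses $F$ an odd number of times. Thus $F_0$, and with it every regular level $F_t$, represents $(1,-k)$ in $H_1(T;\Zed_2)$. It follows that $F_t$ has essential components and that their common class $\pm(a,b)$ has $a$ odd. Define the slope $s(t)=b/a\in\mathbb{Q}$. Then $s(0)=-k$ and $s(1)=k$.

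A maximum or minimum only removes or adds a trivial circle, so $s$ can change only at a saddle. There the singular component of the level set consists of two simple loops $\alpha,\beta\subset T$ meeting at one point, and the nearby levels are obtained by resolving that point in the two possible ways.
\begin{enumerate}
\item Suppose $\alpha$ and $\beta$ touch without crossing. A neighborhood of $\alpha\cup\beta$ in $T$ is a pair of pants, and both resolutions consist of curves parallel to its boundary. The levels just below and just above can then be made disjoint in $T$, so $s$ does not change.
\item Suppose $\alpha$ and $\beta$ cross. They form a basis of $H_1(T)$, and the two resolutions are single curves, in the classes $\alpha+\beta=(a,b)$ and $\alpha-\beta=(a',b')$. So $s$ changes by
\[\left|\frac ba-\frac{b'}{a'}\right|=\frac{2}{|aa'|}\leq 2.\]
Between the two nearby levels, the component of $F$ containing the saddle has Euler characteristic $-1$ and two boundary circles. It is therefore non-orientable and contains a M\"obius band.
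\end{enumerate}
As $s$ travels from $-k$ to $k$, the second case must occur at least $k$ times. The resulting M\"obius bands lie at different heights, so they are disjoint. The mod 2 intersection matrix of their cores is the identity, and hence $\dim H_1(F;\Zed_2)\geq k$.
\end{proof}

\section{The cyclic cover of a surgery}\label{sectsurgery}

We now look at the same cover from the side of the knot.

\begin{proof}[Proof of Theorem~\ref{thmupper}]
Write $Y=E\cup W$, where $E$ is the exterior of $K$ and $W$ is the surgery solid torus. Let $S\subset E$ be a Seifert surface of genus $g(K)$. Every loop in $S$ is null-homologous in $E$, so $S$ lifts to a homeomorphic copy $\widetilde S$ in the cover.

The meridian of $K$ generates $H_1(Y)$ and lies on $\partial W$. So the preimage of $W$ is a single solid torus $\widetilde W$, covering $W$ with degree $2m$. The longitude $\partial S$ has intersection number $\pm p$ with the meridian of $W$, which means that it winds $4m$ times around $W$. Its lift $\partial\widetilde S$ is therefore a simple closed curve on $\partial\widetilde W$ that winds twice around $\widetilde W$. Such a curve bounds a M\"obius band in $\widetilde W$. The union of this band with $\widetilde S$ is a closed non-orientable surface of genus $2g(K)+1$.
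\end{proof}

In $S^3$, the size of this surface is controlled by the slope.

\begin{thm}[Ozsv\'ath--Szab\'o]\label{thmgenus}
If $q\neq 0$ and $S^3_{p/q}(K)$ is elliptic, then
\[2g(K)-1\leq |p/q|.\]
\end{thm}
This is the genus bound for $L$-space surgeries from \cite{ozszq}, which applies because elliptic manifolds are $L$-spaces \cite[Proposition~2.3]{ozszlens}. It is recorded for positive slopes in \cite[Known Facts~1.2(2)]{nizhang}; negative slopes follow by taking mirror images.

\section{Proof}\label{sectproof}

It remains to compare the two estimates.

\begin{proof}[Proof of Theorem~\ref{thmbound}]
Suppose $Y_n\cong S^3_{p/q}(K)$. Then $|p|=|H_1(Y_n)|=4m$, and so $q\neq0$. By Theorem~\ref{thmupper}, the cover in Theorem~\ref{thmlower} contains a non-orientable surface of genus $2g(K)+1$. Hence $|n|\leq 2g(K)+1$. Theorem~\ref{thmgenus} gives $2g(K)-1\leq 4m$, and since $g(K)$ is an integer, $g(K)\leq 2m$.
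\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
Let $Y=S^3_{p/q}(K)$ be elliptic, so that $p\neq 0$ and $|H_1(Y)|=|p|$. Finitely many lens spaces have first homology of this order. If $Y$ is not a lens space, present it as in Theorem~\ref{thmseifert}. By Theorem~\ref{thmbound}, each $b_i$ is at most $\max(5,|p|+1)$. This leaves finitely many choices for the pairs $(b_i,a_i)$, and for each choice at most two values of $b$ satisfy \eqref{eqnorder}.
\end{proof}

\section{Questions}\label{sectques}

Can Theorem~\ref{thmmain} be proved with no Floer homology or gauge theory at all? We used that the knot lies in $S^3$ only through Theorem~\ref{thmgenus}, and some input beyond homology is unavoidable. Indeed, for every odd $n$, the complement of a fiber of multiplicity 2 in $Y_n$ has first homology $\Zed$, so $Y_n$ is surgery on a knot in some integer homology sphere.

The inequality $|n|\leq 2g(K)+1$ is sharp: $4m$-surgery on the torus knot $T_{2m+1,2}$, which has genus $m$, has multiplicities $(2,2,2m+1)$ \cite{moser}. For other knots, can one compress the surface of Theorem~\ref{thmupper} far enough to recover the bound $|n|\leq 2m+1$ of \cite{prism1,prism3}?

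\end{document}
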